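\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}[definition]{Assumption}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\EQ}{\mathsf{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{Likelihood landscape of latent tree models\\ over all tree topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the likelihood of a reversible Markov model on a binary tree as a function of both the topology and the branch lengths. Maximizing this function is NP-hard, and in practice it is done by local search. Suppose that the true branch lengths are comparable to each other and lie below a constant that does not depend on the number $n$ of leaves. We prove that, with $O(\log n)$ samples and with high probability, the empirical likelihood has exactly one local maximum with respect to tree bisection and reconnection (TBR) moves and updates of at most two branch lengths. This point is the maximum likelihood estimator, and it has the true topology. Every wrong tree, whatever its branch lengths, admits a move whose gain is bounded below independently of $n$, provided that its likelihood is positive. Hence hill climbing from an arbitrary topology reaches the true one in $O(n)$ moves, and a Metropolis chain for the posterior on topologies mixes in polynomial time. The statements about the topology remain true when the fitted rate matrix is wrong. The proof enlarges the correct subtrees of a local maximum, using a counting argument to show that overfitting cannot obstruct this everywhere at once.
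\end{abstract}

\section{Introduction}

When the graph of a latent variable model is unknown, maximum likelihood estimation (MLE) is an optimization problem with a discrete part and a continuous part. The standard example comes from phylogenetics, where one observes sequences at the leaves of a tree and seeks both the tree and its branch lengths \cite{Fel81}. This problem is NP-hard \cite{CT06,Roc06}, and the likelihood can have several maximizers even on a fixed tree with four leaves \cite{Ste94}. Programs such as PhyML, RAxML and IQ-TREE \cite{GG03,Sta14,NSHM15} therefore rely on local search. They rearrange the current tree, re-estimate a few lengths, and keep the result if the likelihood has increased.

Clancy, Lyu and Roch \cite{CLR} took a step toward explaining why this works. They considered the two-state symmetric model with short branches of comparable length. On the true topology, they proved that the population log-likelihood is strongly concave in a box around the true parameter, and that the size of the box does not depend on the tree. This describes the last stage of a search, when the topology has been found and the lengths are roughly right. It does not explain how a search gets there.

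In this paper we show that, in the same regime, local search gets there from any starting tree. The result holds for every reversible model with positive rates and needs only logarithmically many samples.

\subsection{The model}

Fix a set of $q\ge2$ states and a rate matrix $R$ on it, with positive off-diagonal entries and reversible with respect to a distribution $\pi$. Put $P_t=e^{tR}$ and $P_\infty(s,s')=\pi(s')$. The Cavender--Farris--Neyman (CFN) model has states $\pm1$ and off-diagonal rates $1$. The cases $q=4$ and $q=20$ give the general time-reversible models for DNA and proteins.

A \emph{phylogeny} $(T,t)$ is a tree $T$ with leaves $1,\dots,n$, where $n\ge4$, and internal vertices of degree three, together with lengths $t\in[0,\infty]^{E(T)}$. It assigns to a labeling $\tau$ of the vertices by states the probability
\begin{equation}\label{eq:w}
w(\tau)=\prod_{x\in V(T)}\pi(\tau_x)\prod_{xy\in E(T)}\frac{P_{t_{xy}}(\tau_x,\tau_y)}{\pi(\tau_y)} .
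\end{equation}
By reversibility, each edge factor is symmetric in $x$ and $y$. Let $p_{T,t}$ be the marginal of $w$ on the leaves.

Independent labelings $\sigma^{(1)},\dots,\sigma^{(m)}$, called \emph{sites}, are drawn from a true phylogeny $(T^*,t^*)$ with rate matrix $R^*$. Only their leaf labels are observed. The empirical log-likelihood, computed with a fitted matrix $R$, is
\[
\ell(T,t)=\frac1m\sum_{i=1}^m\log p_{T,t}\big(\sigma^{(i)}_1,\dots,\sigma^{(i)}_n\big).
\]

\subsection{The maximum likelihood landscape}

We use the standard rearrangements of trees \cite{AS01}. Only the lengths at the point of reconnection are re-estimated.

\begin{definition}[Moves]
A \emph{length move} changes at most two branch lengths.

A \emph{tree bisection and reconnection} (TBR) move deletes an edge and suppresses the resulting vertices of degree two, adding the lengths of merged edges. In each of the two parts it subdivides an edge, or takes the leaf if the part is a single leaf. It joins these two points, and assigns arbitrary lengths to the new edge and to the at most four adjacent edges.

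A \emph{subtree prune and regraft} (SPR) move is the following special case. It deletes an edge $xy$, suppresses $y$, subdivides an edge in the part that contained $y$, and joins the new vertex to $x$. It assigns arbitrary lengths to the three edges at the new vertex.
\end{definition}

\begin{definition}[Stability]
A phylogeny is \emph{$\eta$-stable} if $\ell(T,t)>-\infty$ and no length move or TBR move increases $\ell$ by more than $\eta$. It is \emph{$\eta$-SPR-stable} if this holds with SPR in place of TBR. A \emph{local maximum} is a $0$-stable phylogeny.
\end{definition}

Allowing more moves, such as re-optimizing all lengths, can only remove stable points. Our positive results therefore cover such searches too.

\subsection{Earlier results on the landscape}

For the true topology, the companion paper \cite{CLR25} transfers the concavity result of \cite{CLR} to the empirical likelihood and deduces convergence of coordinate maximization. It requires a starting point near $t^*$ and a sample size exponential in the diameter of the tree.

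The closest result on topologies is due to \v{S}tefankovi\v{c} and Vigoda \cite{SV11}. For reversible four-state models with short comparable branches, they show that $T\mapsto\max_t\ell(T,t)$ has no spurious local maxima under SPR, and that an SPR chain mixes rapidly. Their bound on the branch lengths depends on the tree: a typical site must carry at most one mutation in total. Their sample size is exponential in $n$. In that limit the likelihood is governed by the parsimony score, a principle that goes back to Felsenstein \cite{Fel73}. In our regime a typical site carries a number of mutations linear in $n$, and we can use this principle only locally.

Consistency of SPR search is also known for the balanced minimum evolution criterion \cite{BGHM09}. For data from mixtures of trees, rearrangement chains can mix exponentially slowly \cite{MV06}. Below the Kesten--Stigum threshold, for symmetric models with discretized lengths, $O(\log n)$ sites suffice for a specially designed algorithm \cite{DMR11} and for the global maximizer of the likelihood \cite{RS17}. These last two results do not concern local maxima.

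\subsection{Contribution}

\begin{description}
\item[1.] (\emph{Global landscape}; Thm.~\ref{thm:main}) With $O(\log n)$ sites, every approximately stable phylogeny has the true topology, and the MLE is the only local maximum.
\item[2.] (\emph{SPR moves}; Thm.~\ref{thm:spr}) SPR moves suffice if no fitted branch is long. Without this condition they do not guarantee a gain independent of $n$.
\item[3.] (\emph{Computational guarantee}; Cor.~\ref{cor:climb}) Hill climbing from any topology finds the maximum likelihood topology in polynomial time.
\item[4.] (\emph{Posterior sampling}; Cor.~\ref{cor:mcmc}) The TBR Metropolis chain on topologies mixes in polynomially many steps.
\end{description}

\subsection{Organization}

Section~\ref{sec:results} states the results and sketches the argument. Section~\ref{sec:prelim} collects properties of the sample and consequences of stability. Section~\ref{sec:main} proves Theorem~\ref{thm:main} from two key lemmas, which are proved in Section~\ref{sec:key}. The remaining proofs are in Section~\ref{sec:rest}.

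\section{Statement of main results}\label{sec:results}

\subsection{Assumptions}

Fix $q\ge2$ and $\kappa\ge1$. Let $\cR$ be the set of reversible rate matrices on $q$ states whose off-diagonal entries lie in $[1/\kappa,\kappa]$.

\begin{assumption}[Parameter regime]\label{ass}
We have $R^*\in\cR$, and $\delta\le t^*_e\le\kappa\delta$ for every edge $e$ of $T^*$.
\end{assumption}

For the CFN model this is the regime of \cite{CLR}, up to a rescaling of $\delta$. The topology $T^*$ is arbitrary, and nothing is assumed about the fitted lengths.

\subsection{Comments on notation}

The positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on $q$ and $\kappa$. They may change from line to line, whereas numbered constants are fixed. The proof uses a large integer $r$, and $O_r(\cdot)$ allows dependence on $r$. We choose first $r$, then a small $\eps$, and then a small $\delta$ with $\log(1/\delta)\ge1/\eps$. None of these choices depends on $n$. Distances in a tree count edges.

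\subsection{Global likelihood landscape}

\begin{theorem}[Global landscape]\label{thm:main}
There is $\eps_0=\eps_0(q,\kappa)>0$ such that for each $\eps\in(0,\eps_0]$ there are $\delta_0,M>0$, depending only on $q,\kappa,\eps$, with the following property. Suppose that Assumption~\ref{ass} holds with $\delta\le\delta_0$, that $\alpha\in(0,1)$, and that
\begin{equation}\label{eq:m}
m\ge M\delta^{-2}\log(n/\alpha).
\end{equation}
Then the following hold with probability at least $1-\alpha$.
\begin{description}
\item[(i)] (Topology) For every fitted matrix $R\in\cR$, every $\eps\delta$-stable phylogeny $(T,t)$ has $T=T^*$.
\item[(ii)] (Lengths and uniqueness) If $R=R^*$, every such phylogeny also satisfies $|t_e/t^*_e-1|\le C\sqrt\eps$ for all $e$. Moreover, there is exactly one local maximum, and it is the global maximizer of $\ell$.
\end{description}
If only fitted matrices with uniform $\pi$ are considered, then $\delta^{-2}$ can be replaced by $\delta^{-1}$ in \eqref{eq:m}.
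\end{theorem}

The order $\log n$ is optimal, since there are $e^{\Theta(n\log n)}$ topologies and only $q^{nm}$ data sets. Part (i) holds for all $R\in\cR$ simultaneously, so $R$ may be misspecified or estimated from the same data. It also implies that $T^*$ is the only local maximum of $T\mapsto\max_t\ell(T,t)$ under TBR.

The constant $\delta_0$ given by the proof is very small, and we have not tried to optimize it. We do not treat branch lengths near the Kesten--Stigum threshold, or an unbounded ratio between the longest and shortest true branches.

Our second result describes what happens with the smaller set of SPR moves.

\begin{theorem}[SPR moves]\label{thm:spr}
\leavevmode
\begin{description}
\item[(i)] Fix $B>0$, and allow $\eps_0,\delta_0,M$ to depend on $B$. Then Theorem~\ref{thm:main}(i) holds for every $\eps\delta$-SPR-stable phylogeny with $\max_et_e\le B\delta$.
\item[(ii)] Let $R=R^*$ be the CFN matrix and fix $\delta,\eta\in(0,1)$. There is $M'$ such that, for all large even $n$, some true phylogeny with lengths in $[\delta,3\delta]$ has the following property. If $m\ge M'\log n$, then with probability at least $1-1/n$ there is an $\eta$-SPR-stable phylogeny with $T\ne T^*$.
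\end{description}
\end{theorem}

\subsection{Applications to hill climbing and posterior sampling}

\begin{corollary}[Hill climbing]\label{cor:climb}
Suppose that the conclusion of Theorem~\ref{thm:main}(i) holds. Fix $R\in\cR$ and $0<\eta\le\eps\delta$. Start from any phylogeny $(T_0,t_0)$ of positive likelihood, and make moves that each gain more than $\eta/2$ until the current phylogeny is $\eta$-stable. Then the search ends at the topology $T^*$ after at most $2|\ell(T_0,t_0)|/\eta$ moves. This is $O(n/\eta)$ if all initial lengths equal $1$. Each step can be carried out with a number of arithmetic operations polynomial in $n$, $m$ and $1/\eta$.
\end{corollary}

The choice $\eta=1/m$ is allowed when $M\ge1/\eps$, so the algorithm need not know $\delta$.

Next, give the topologies the uniform prior, and give the lengths independent exponential priors of mean one. The posterior probability of $T$ is proportional to
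\[
W(T)=\int e^{m\ell(T,t)}\prod_e e^{-t_e}\,dt_e .
\]
A topology has at most $\Gamma=8n^3$ TBR neighbors. The \emph{TBR Metropolis chain} proposes each neighbor $T'$ with probability $1/(2\Gamma)$, accepts it with probability $\min\{1,W(T')/W(T)\}$, and otherwise stays at $T$. As in \cite{MV06,SV11}, we count steps of the chain and do not address the cost of evaluating the weights.

\begin{corollary}[Rapid mixing]\label{cor:mcmc}
Fix $R\in\cR$. Suppose that \eqref{eq:m} holds with $M$ large enough, and that the conclusion of Theorem~\ref{thm:main}(i) holds. Then $T^*$ has posterior probability at least $1-1/n$, and the TBR Metropolis chain has mixing time $O(n^7m)$ from any starting topology.
\end{corollary}

\subsection{Sketch of the analysis}

Fix a stable phylogeny $(T,t)$, and complete each site by drawing the hidden labels from their posterior under $(T,t)$. To first order, a short edge whose endpoints have different labels costs $\log(1/\delta)$ in log-likelihood. Stability says that no local modification can save such a cost at a fraction of order $\delta$ of the sites.

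Contract the maximal subtrees on which $(T,t)$ is already correct. If $T\ne T^*$, some number $N\ge1$ of pairs of these subtrees are siblings in $T^*$. For such a pair $a,b$, we try to regraft $a$ next to $b$. At a site with a mutation on the true edge above their parent, $T$ should pay twice and the new tree only once. This would give a gain of order $\delta\log(1/\delta)$.

Two things can prevent the gain. First, $T$ may have long edges near $a$ or $b$. Second, the rest of $T$ may imitate $a$ and $b$ at exactly the relevant sites. Since $T$ is chosen after seeing only $O(\log n)$ sites, a direct union bound does not exclude such overfitting.

We show that both obstructions are too rare to affect all $N$ pairs. By TBR stability, a long edge can only separate subtrees that are far apart in $T^*$. This forces many branchings in $T^*$, so the number of long edges is a small fraction of $N$. Imitation requires a large, densely branching part of $T$ next to $a$ or $b$. By comparing volume growth in $T$ and $T^*$, we find that the number of such places is also a small fraction of $N$.

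\section{Preliminary lemmas}\label{sec:prelim}

Write $\bar t=\min\{t,1\}$. Uniformly over $R\in\cR$ we have $\pi(s)\ge c$ and, for $s\ne s'$,
\begin{equation}\label{eq:P}
c\bar t\le P_t(s,s')\le\min\{C\bar t,1-c\},\qquad
c\bar t\le-\log P_t(s,s)\le C\bar t,\qquad
P_{t+t'}\ge e^{-Ct'}P_t .
\end{equation}
The last inequality is entrywise. These bounds follow by considering trajectories with no jump or one jump, and by writing $P_t=P_{t-1}P_1$ for $t>1$.

\subsection{Properties of the sample}

Root all trees at a leaf $o\in\{1,2\}$. At a given site, an edge of $T^*$ is \emph{mutated} if its endpoints have different $\sigma$-labels. An internal vertex $v$ is \emph{noisy} if there is a connected set $S$ of internal vertices, with top vertex $v$, such that at least $|S|/8$ of the $2|S|$ edges from vertices of $S$ to their children are mutated. In particular, if $v$ is not noisy, then neither of its child edges is mutated. Leaves are never noisy.

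A \emph{disturbance} is an event of the form ``$g$ is mutated'' or ``$v$ is noisy''. Its \emph{support} is $\{g\}$ or the set of edges below $v$, respectively.

For an internal vertex $v$, let $X_v$ be the largest size of a connected set $S\ni v$ of internal vertices having at least $\max\{2,|S|/8\}$ mutated incident edges. Put $X_v=0$ if there is no such set. Let $\Q$ and $\EQ$ denote probability and expectation for a uniformly chosen site among the $m$ sites. Let $\lambda=\sum_s\pi^*(s)|R^*(s,s)|$. Put $\zeta=\delta$ in general, and $\zeta=\eps$ when only fitted matrices with uniform $\pi$ are considered.

\begin{lemma}[Typical samples]\label{lem:sample}
There are constants $c_0\le C_0$ such that, under the hypotheses of Theorem~\ref{thm:main}, the following hold for both choices of $o$ with probability at least $1-\alpha$.
\begin{description}
\item[(S1)] Every disturbance has $\Q$-probability at most $C_0\delta$. The $\Q$-probability that an edge $g$ is mutated is at least $c_0\delta$ and is within $\eps\delta$ of $\lambda t_g^*$.
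\item[(S2)] Two disturbances with disjoint supports occur together with $\Q$-probability at most $\eps\delta$.
\item[(S3)] If $x,y$ are at distance $j$ in $T^*$, then $\Q(\sigma_x\ne\sigma_y)\ge c_0\min\{j\delta,1\}$.
\item[(S4)] For all vertices $v$ and states $s$, $|\Q(\sigma_v=s)-\pi^*(s)|\le\zeta$.
\item[(S5)] For all internal vertices $v$, $\EQ X_v\le\eps\delta$.
\end{description}
\end{lemma}

\begin{proof}
Generate a site from the root downward. Given the past, each edge is mutated with probability at most $C\delta$. Hence the mutation indicators are dominated by independent Bernoulli variables of mean $C\delta$.

There are at most $C^h$ connected sets of size $h$ containing a given vertex. So a vertex is noisy with probability at most $\sum_{h\ge1}C^h(C\delta)^{\lceil h/8\rceil}=O(\delta)$. Disturbances are increasing in the mutation indicators, so two with disjoint supports occur together with probability $O(\delta^2)$. Similarly, $X_v=h\ge1$ has probability at most $C^h(C\delta)^{\max\{2,\lceil h/8\rceil\}}$, which gives $\E e^{X_v}\le1+C\delta^2$.

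By the exponential Markov inequality, each condition in (S2) and (S5) fails with probability at most $e^{-m(\eps\delta-C\delta^2)}$. An edge $g$ is mutated with probability $\lambda t_g^*+O(\delta^2)$. By \eqref{eq:P} and the Chernoff bound, each condition in (S1) and (S3) fails with probability at most $2e^{-c\eps^2\delta m}$. By Hoeffding's inequality, each condition in (S4) fails with probability at most $2e^{-2\zeta^2m}$. There are $O(n^2)$ conditions in all.
\end{proof}

Until the end of Section~\ref{sec:key}, we fix a sample satisfying (S1)--(S5). These conditions do not involve the fitted model, so the rest of the argument applies to all fitted models at once.

\subsection{Consequences of stability}

Fix $R\in\cR$, put $\eta=\eps\delta$, and let $(T,t)$ be $\eta$-stable. Extend $\Q$ as follows: after choosing a site, draw a labeling $\tau$ of $T$ from \eqref{eq:w} conditioned on the observed leaf labels. Put
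\[
d(x,y)=\Q(\tau_x\ne\tau_y),\qquad \psi_{xy}(u)=\EQ\big[-\log P_u(\tau_x,\tau_y)\big].
\]
For an edge $e=xy$, write $d(e)=d(x,y)$, and say that $\tau$ \emph{flips} $e$ if $\tau_x\ne\tau_y$.

The next lemma is a form of the inequality behind the EM algorithm. Its use for changes of topology is taken from the structural EM method of Friedman, Ninio, Pe'er and Pupko \cite{FNPP02}.

\begin{lemma}[Comparison]\label{lem:jensen}
Let $(T',t')$ be any tree with lengths on the vertex set of $T$, not necessarily binary. Define $w'$ and $\ell'$ by the same formulas, with the same observed vertices. Let $\Phi$ be a map on labelings that preserves the observed labels, and let $\nu(\tau)=|\Phi^{-1}(\Phi\tau)|$. Then
\[
\ell'-\ell(T,t)\ge\EQ\log\frac{w'(\Phi\tau)}{\nu(\tau)\,w(\tau)} .
\]
\end{lemma}

\begin{proof}
At each site, the new likelihood is at least $\sum_\tau w'(\Phi\tau)/\nu(\tau)$, where the sum is over labelings that extend the data and have $w(\tau)>0$. Divide by the old likelihood and apply Jensen's inequality.
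\end{proof}

Write $d=d(x,y)$. From \eqref{eq:P} we obtain
\begin{equation}\label{eq:psi1}
c\bar u+d\log(1/\bar u)-Cd\le\psi_{xy}(u)\le C\bar u+d\log(1/\bar u)+Cd,\qquad \psi_{xy}(u)\ge cd .
\end{equation}
Since $d\log(\bar u/d)\le c\bar u/2+Cd$, it follows that
\begin{equation}\label{eq:psi2}
\psi_{xy}(u)\ge c\bar u+d\log(1/d)-Cd .
\end{equation}

\begin{lemma}[Lengths and flip probabilities]\label{lem:edge}
There is a constant $C_1$ such that every edge $e$ of $T$ satisfies
\[
\bar t_e\le C_1(d(e)+\eta),\qquad d(e)\le C_1\bar t_e+\eta .
\]
\end{lemma}

\begin{proof}
Let $e=xy$ and $d=d(e)$. Stability and Lemma~\ref{lem:jensen}, with $\Phi$ the identity, give
\begin{equation}\label{eq:oneedge}
\psi_{xy}(t_e)\le\psi_{xy}(u)+\eta\qquad\text{for all }u .
\end{equation}
Take $u=d$. The right side is then at most $d\log(1/d)+Cd+\eta$, so \eqref{eq:psi2} gives the first claim. By \eqref{eq:psi1} we also have $d\log(d/\bar t_e)\le Cd+\eta$. Hence $d\le C\bar t_e$ whenever $d\ge\eta$.
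\end{proof}

\begin{lemma}[Local relabeling]\label{lem:local}
Let $(T',t')$ arise from $(T,t)$ by a move that replaces a set $J$ of at most seven edges by a set $J'$ of equally many edges, with the same set $U$ of endpoints. Suppose that all these edges have length $O_r(\delta)$. Let $\mathcal B$ be the set of labelings that are not constant on $U$, and suppose that $\Q(\tau\in\mathcal B)=O_r(\delta)$.

Let $\Phi$ map $\mathcal B$ into $\mathcal B$ and fix all other labelings. Suppose that it changes labels only on a set of at most three internal vertices, all of whose edges lie in $J$ in $T$ and in $J'$ in $T'$. Put
\[
\omega=\prod_{e\in J\text{ flipped by }\tau}t_e,\qquad
\omega'=\prod_{e\in J'\text{ flipped by }\Phi\tau}t'_e .
\]
Then $\EQ\big[\mathbf 1_{\mathcal B}\log(\omega'/\omega)\big]\le O_r(\delta)$.
\end{lemma}

\begin{proof}
On $\mathcal B$ we have $\nu\le q^3$, and $w'(\Phi\tau)/w(\tau)\ge c\,\omega'/\omega$ by \eqref{eq:P}. Off $\mathcal B$ we have $\nu=1$, and the factors $\pi$ cancel because $|J|=|J'|$. There $w'(\tau)/w(\tau)\ge e^{-O_r(\delta)}$. Now use Lemma~\ref{lem:jensen} and $\ell'-\ell(T,t)\le\eta\le\delta$.
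\end{proof}

Let $S$ be a path of one or three internal vertices of $T$. It has $|S|+2$ outer neighbors. A labeling has a \emph{violation} on $S$ if some state is absent from $S$ but is carried by more than half of these neighbors.

\begin{lemma}[Violations are rare]\label{lem:viol}
If every edge incident to $S$ has length $O_r(\delta)$, then $\tau$ has a violation on $S$ with $\Q$-probability $O_r(\eps\delta)$.
\end{lemma}

\begin{proof}
Let $J$ be the set of edges incident to $S$, and let $U$ and $\mathcal B$ be as in Lemma~\ref{lem:local}. By Lemma~\ref{lem:edge}, $\Q(\tau\in\mathcal B)=O_r(\delta)$. Fix $j=(|S|+3)/2$ of the outer neighbors, and let $V$ be the event that they share a state $s$ absent from $S$. It suffices to bound $\Q(V)$.

On $V$, consider relabeling all of $S$ by $s$. Let $V_0\subseteq V$ be the event that the result is constant on $U$. On $V_0$, the weight of $\tau$ is at most $O_r(\delta^2)$ times the weight of the result. Therefore $\Q(V_0)=O_r(\delta^2)$.

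Let $\Phi$ perform this relabeling on $V\setminus V_0$ and be the identity elsewhere. Add $\delta$ to the lengths of the edges joining $S$ to the other $j-1\le2$ outer neighbors. This is a length move. On $V\setminus V_0$ we have $\omega=O_r(\delta^j)$ and $\omega'\ge\delta^{j-1}$, and elsewhere $\omega'\ge\omega$. Lemma~\ref{lem:local} gives $\Q(V\setminus V_0)\log(1/\delta)=O_r(\delta)$. Finally, $\log(1/\delta)\ge1/\eps$.
\end{proof}

\subsection{Correct subtrees}

Define the interval
\[
I=\Big[\frac{c_0}{4C_1}\,\delta,\ 6C_0C_1\,\delta\Big].
\]
Its endpoints do not depend on $r$. A vertex $v\ne o$ of $T^*$ is \emph{good} if the leaf-labeled subtree of $T^*$ below $v$ is also the subtree below a vertex of $T$, and all its edges have fitted lengths in $I$. We identify the vertices of the two copies. Every leaf other than $o$ is good, and so is every descendant of a good vertex.

We use a Peierls argument. Let $S$ be a connected set of $h$ internal vertices whose incident edges are common to $T$ and $T^*$ and have fitted lengths in $I$. Let $\tau^S$ agree with $\sigma$ on $S$ and with $\tau$ elsewhere. If $F(\cdot)$ counts the flipped edges incident to $S$, then \eqref{eq:P} gives
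\begin{equation}\label{eq:peierls}
w(\tau)\le C^h\,\delta^{F(\tau)-F(\tau^S)}\,w(\tau^S).
\end{equation}

\begin{lemma}[Reconstruction at good vertices]\label{lem:good}
There is a constant $C_2$ such that every good vertex $v$ satisfies $\Q(\tau_v\ne\sigma_v)\le C_2\delta$. If the edge above $v$ in $T$ has length $O_r(\delta)$, then also
\[
\Q(\tau_v\ne\sigma_v,\ v\text{ is not noisy})=O_r(\eps\delta).
\]
\end{lemma}

\begin{proof}
There is nothing to prove for a leaf. Let $v$ be internal, let $y$ be a child of $v$, and fix a site at which $v$ is not noisy. We claim that
\begin{equation}\label{eq:child}
\Q(\tau_y\ne\sigma_y\mid\text{the site},\tau_v)\le C\delta .
\end{equation}
Suppose that $\tau_y\ne\sigma_y$. Let $S$ be the component of $y$ in $\{x:\tau_x\ne\sigma_x\}$ within the subtree below $y$, and let $h=|S|$. Let $\mu$ be the number of mutated edges from vertices of $S$ to their children. Since $S\cup\{v\}$ does not make $v$ noisy, $\mu\le h/8$.

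There are $h+1$ edges leaving $S$ downward, and $\tau$ flips each of them that is not mutated. So $F(\tau)\ge h+1-\mu$, while $F(\tau^S)\le\mu+1$. The difference is an integer that is at least $3h/4$. Summing \eqref{eq:peierls} over $S$ and over the labels on $S$ gives the bound $\sum_{h\ge1}C^h\delta^{\lceil3h/4\rceil}=O(\delta)$. This proves \eqref{eq:child}.

At such a site $\sigma_y=\sigma_v$. Hence $\Q(\tau_v\ne\sigma_v)\le C_0\delta+C\delta+d(v,y)$, which is $O(\delta)$ by Lemma~\ref{lem:edge}. Also, given such a site and $\tau_v\ne\sigma_v$, both children carry the label $\sigma_v$ with probability at least $1/2$. This is a violation on $\{v\}$, so Lemma~\ref{lem:viol} gives the second claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We will show that the child of $o$ in $T^*$ is good. This gives $T=T^*$. Applying it with $o=1$ and with $o=2$ also gives $t_e\in I$ for every edge $e$.

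\subsection{Two key lemmas}

Suppose, for a contradiction, that the child of $o$ is not good. Call $o$ and the maximal good vertices \emph{terminals}. Delete the strict descendants of the maximal good vertices from $T$ and $T^*$. This leaves binary trees $\cT$ and $\cT^*$ whose leaves are the terminals.

A \emph{cherry} is a pair of terminals with a common parent in $\cT^*$. Let $N\ge1$ be the number of cherries. Exactly $N-1$ internal vertices of $\cT^*$ have no terminal child.

The \emph{branches} at an internal vertex $x$ of $\cT$ are the three components of $\cT-x$. Let $D_0$ be the set of internal vertices of $\cT$, and define
\[
D_{j+1}=\{x\in D_0:\text{each branch at $x$ contains a vertex of $D_j$ within distance $6$ of $x$}\}.
\]
By induction, $D_{j+1}\subseteq D_j$, and $D_j$ contains every vertex at distance more than $j$ from all terminals. Put $\rho=8r+12$.

\begin{lemma}[An unobstructed cherry]\label{lem:cherry}
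If $r$ is a large enough constant, there is a cherry $\{a,b\}$ such that the following hold for both $x\in\{a,b\}$.
\begin{description}
\item[(i)] No vertex of $D_r$ is within distance $10$ of $x$ in $\cT$.
\item[(ii)] On every path in $\cT$ that starts at $x$ and has at most $2\rho$ edges, each edge has length $O_r(\delta)$.
\item[(iii)] Every terminal within distance $2\rho$ of $x$ in $\cT$ is within distance $O_r(1)$ of $x$ in $\cT^*$.
\end{description}
\end{lemma}

Fix such a cherry. Let $a,v_1,\dots,v_k,b$ be the path from $a$ to $b$ in $\cT$, and let $z_i$ be the third neighbor of $v_i$. Let $\mathcal N$ be the set of vertices of $\cT$ within distance $\rho$ of $a$ or $b$. A violation is \emph{nearby} if its set $S$ consists of internal vertices of $\cT$ and meets $\mathcal N$.

\begin{lemma}[Screening]\label{lem:screen}
Let $\tau$ be a labeling with no nearby violation. Suppose that all terminals in $\mathcal N\setminus\{a,b\}$ carry the state $s$. Then one of the following holds.
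\begin{description}
\item[(i)] $\tau_{v_1}=\tau_{v_k}=s$.
\item[(ii)] $k\le2$, and the path $a,v_1,\dots,v_k,b$ is a component of $\{x\in V(\cT):\tau_x\ne s\}$.
\end{description}
\end{lemma}

Both lemmas are proved in Section~\ref{sec:key}.

\subsection{Identifying the topology}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $u$ be the parent of $a$ and $b$ in $T^*$, and let $u'$ be the parent of $u$. The \emph{relevant} disturbances are noise at a terminal of $\mathcal N$, and mutation on an edge of the subtree of $\cT^*$ spanned by $u'$ and the terminals of $\mathcal N$. They have pairwise disjoint supports. By Lemma~\ref{lem:cherry}(iii), there are $O_r(1)$ of them.

Call an outcome $(\sigma,\tau)$ \emph{regular} if
\begin{itemize}
\item at most one relevant disturbance occurs,
\item $\tau_x=\sigma_x$ at every terminal $x\in\mathcal N$ that is not noisy, and
\item there is no nearby violation.
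\end{itemize}
By (S2) and Lemmas~\ref{lem:viol}, \ref{lem:good} and~\ref{lem:cherry}(ii),
\begin{equation}\label{eq:irreg}
\Q(\text{not regular})=O_r(\eps\delta).
\end{equation}

Put $s=\sigma_{u'}$. Consider a regular outcome in which $a$ or $b$ is noisy, or one of the edges $ua,ub,u'u$ is mutated. All other terminals in $\mathcal N$ then carry $s$, so Lemma~\ref{lem:screen} applies. This has two consequences for regular outcomes.
\begin{description}
\item[(A)] If $\tau_a\ne\tau_b$, then $a$ or $b$ is noisy, or $ua$ or $ub$ is mutated. Only one of these occurs, so one of $a,b$ carries $s$. This excludes alternative (ii) of Lemma~\ref{lem:screen}, and hence $\tau_{v_1}=\tau_{v_k}=s$.
\item[(B)] If $u'u$ is mutated, then $\tau_a=\tau_b\ne s$, and one of the alternatives of Lemma~\ref{lem:screen} holds.
\end{description}

\medskip\noindent\textbf{Case $k\ge2$.}
Prune $a$ and regraft it onto the edge $bv_k$. Reuse the name $v_1$ for the new vertex, and give its three edges length $\delta$. This SPR move replaces
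\[
av_1,\ z_1v_1,\ v_1v_2,\ bv_k\qquad\text{by}\qquad av_1,\ bv_1,\ v_1v_k,\ z_1v_2 .
\]
Let $J$ be the set of edges of $T$ at $v_1$ or $v_k$, let $J'$ be its replacement, and let $U$ be their common set of endpoints. All these edges have length $O_r(\delta)$. We have $d(a,b)=O(\delta)$ by (S1) and Lemma~\ref{lem:good}. With Lemma~\ref{lem:edge}, this shows that $\tau$ is nonconstant on $U$ with probability $O_r(\delta)$.

Define $\Phi$ by the first of the following rules that applies.
\begin{enumerate}
\item If $\tau$ is constant on $U\setminus\{v_1\}$, change nothing.
\item If $k=2$, $\tau_a=\tau_b$, and $z_1,z_2$ share a state carried by none of $a,v_1,v_2$, give $v_1$ the label $\tau_a$ and give $v_2$ the label $\tau_{z_1}$.
\item Otherwise, give $v_1$ the label $\tau_a$ if $\tau_a=\tau_b$, and the label $\tau_{v_k}$ if $\tau_a\ne\tau_b$.
\end{enumerate}
The hypotheses of Lemma~\ref{lem:local} hold. We now estimate $\omega'/\omega$.

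Under rule 2, $\tau$ flips $z_1v_1$ and $z_2v_2$, whereas $\Phi\tau$ flips only $v_1v_2$ in $J'$. So $\log(\omega'/\omega)\ge\log(1/\delta)-O_r(1)$.

Under rules 1 and 3, only the label of $v_1$ can change. The merged edge $z_1v_2$ is flipped only if $\tau$ flips $z_1v_1$ or $v_1v_2$ in $T$, and it is at least as long as either of them. Let $f$ be the number of edges among $av_1,bv_k$ that $\tau$ flips in $T$. Let $f'$ be the number of edges at $v_1$ that $\Phi\tau$ flips in $T'$. Then
\[
\log(\omega'/\omega)\ge(f-f')\log(1/\delta)-O_r(1),\qquad f-f'\ge-3 .
\]

Now consider a regular outcome in $\mathcal B$. Rule 1 does not apply, because there is no violation on $\{v_1\}$. Under rule 3 with $\tau_a=\tau_b$, we have $f-f'=\mathbf 1\{\tau_a\ne\tau_{v_1}\}$. Under rule 3 with $\tau_a\ne\tau_b$, (A) gives $f=f'$. So in every case $\log(\omega'/\omega)\ge-O_r(1)$.

If in addition $u'u$ is mutated, we use (B). In alternative (ii) of Lemma~\ref{lem:screen}, rule 2 applies. In alternative (i), $\tau_a=\tau_b\ne\tau_{v_1}$. Either way the outcome lies in $\mathcal B$ and $\log(\omega'/\omega)\ge\log(1/\delta)-O_r(1)$. By (S1) and \eqref{eq:irreg},
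\[
\EQ\big[\mathbf 1_{\mathcal B}\log(\omega'/\omega)\big]\ge\big(c_0-O_r(\eps)\big)\,\delta\log(1/\delta)-O_r(\delta).
\]
For small $\eps$ and $\delta$, this contradicts Lemma~\ref{lem:local}.

\medskip\noindent\textbf{Case $k=1$.}
Now $v_1$ is the parent of both $a$ and $b$ in $T$. On a regular outcome with $ua$ mutated, we have $\tau_a\ne s=\tau_b$, so (A) gives $\tau_a\ne\tau_{v_1}$. Conversely, on a regular outcome with $\tau_a\ne\tau_{v_1}$ we must have $\tau_a\ne\tau_b$, since there is no violation on $\{v_1\}$. One of the four disturbances in (A) then occurs. By (S1) and \eqref{eq:irreg}, for small $\eps$,
\[
c_0\delta/2\le d(a,v_1)\le5C_0\delta .
\]
Lemma~\ref{lem:edge} gives $t_{av_1}\in I$. In the same way $t_{bv_1}\in I$. Thus $u$ is good, which contradicts the maximality of $a$.

\medskip
Both cases are impossible, so the child of $o$ is good.
\end{proof}

\subsection{Identifying the branch lengths}

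We finish with a disagreement argument in the style of van den Berg \cite{vdB93}. As in \cite{CLR}, concavity will follow from diagonal dominance of the Hessian.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $R=R^*$ and $T=T^*$. For now let $t\in I^{E(T)}$ be arbitrary. Given the site, draw two independent posterior labelings $\tau,\tau'$. Let $K_v$ be the component of $v$ in
\[
\mathcal K=\{x:\tau_x\ne\sigma_x\text{ or }\tau'_x\ne\sigma_x\},
\]
with $K_v=\emptyset$ if $v\notin\mathcal K$. No leaf belongs to $\mathcal K$. We claim that
\begin{equation}\label{eq:K}
\EQ|K_v|\le2\eps\delta .
\end{equation}

Let $S\ni v$ be a connected set of $h$ internal vertices with $\mu$ mutated incident edges. If $K_v=S$, every unmutated edge among the $h+2$ edges leaving $S$ is flipped by $\tau$ or by $\tau'$. After both labelings are reset to $\sigma$ on $S$, each flips $\mu$ incident edges. By \eqref{eq:peierls},
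\[
\Q(K_v=S\mid\text{the site})\le C^h\delta^{h+2-3\mu}.
\]
Sets with $h\le X_v$ contribute at most $\EQ X_v\le\eps\delta$ to \eqref{eq:K}. If $h>X_v$, then $\mu\le\max\{1,h/8\}$. Such sets contribute $O(\delta^2)$ in total, apart from those with $\mu=1$ and $h\le2$.

Each of these remaining sets has conditional probability $O(\delta)$. For $h=2$ this is the displayed bound. For $h=1$ it follows by applying \eqref{eq:peierls} to a labeling that is wrong at $v$. By (S1), such sets exist at a fraction $O(\delta)$ of the sites. This proves \eqref{eq:K}.

\medskip\noindent\textbf{Accuracy.}
Suppose that $(T,t)$ is $\eta$-stable, so that $t\in I^{E(T)}$. Let $e=xy$ and $d=d(e)$. By \eqref{eq:K}, (S1) and (S4), we have $d=\lambda t_e^*+O(\eps\delta)$, and the law of $\tau_x$ is within $O(\eps)$ of $\pi$. For $u=O(\delta)$, expanding $P_u$ gives
\[
\psi_{xy}(u)=\lambda u-d\log u+A_e+O(\eps\delta),
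\]
where $A_e$ does not depend on $u$. Apply \eqref{eq:oneedge} with $u=d/\lambda$, and put $\xi=\lambda t_e/d$. We get $\xi-1-\log\xi=O(\eps)$. Hence $t_e/t_e^*=1+O(\sqrt\eps)$.

\medskip\noindent\textbf{Uniqueness.}
Use the coordinates $\gamma_e=\log t_e$ on $I^{E(T)}$. For $e=xy$, let $G_e(\tau)=\log P_{t_e}(\tau_x,\tau_y)$, and let dots denote derivatives in $\gamma_e$. Differentiating the likelihood twice gives
\[
\frac{\partial^2\ell}{\partial\gamma_e\partial\gamma_g}
=\mathbf 1\{e=g\}\,\EQ\ddot G_e(\tau)
+\frac12\,\EQ\Big[\big(\dot G_e(\tau)-\dot G_e(\tau')\big)\big(\dot G_g(\tau)-\dot G_g(\tau')\big)\Big].
\]
We have $|\dot G_e|\le C$. If $e$ is flipped, then $\ddot G_e=O(\delta)$. Otherwise $\ddot G_e=-|R(\tau_x,\tau_x)|t_e+O(\delta^2)$. Since $d(e)=O(\delta)$ by \eqref{eq:K} and (S1), it follows that $\EQ\ddot G_e\le-c\delta$.

Exchanging $\tau$ and $\tau'$ on a component of $\mathcal K$ preserves their joint weight and the set $\mathcal K$. If $e$ touches a component that $g$ does not touch, this exchange reverses the sign of the product in the second term. If $e$ touches no component, the product is zero. So only outcomes in which $g$ touches $K_x\cup K_y$ contribute. The absolute values of the second term, summed over $g$, are therefore at most $C\,\EQ(|K_x|+|K_y|)=O(\eps\delta)$.

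By Gershgorin's theorem, $\ell(T^*,\cdot)$ is strictly concave in $\gamma$ on this box when $\eps$ is small. It thus has at most one critical point there. Every local maximum has topology $T^*$, lies in the box, and is a critical point. A global maximizer exists by compactness, and it is a local maximum.
\end{proof}

\section{Proof of key technical lemmas}\label{sec:key}

We keep the notation for terminals, $\cT$, $\cT^*$, $N$, $D_j$ and $\rho$ from Section~\ref{sec:main}.

\subsection{Weak edges}

Put $H=-\sum_s\pi^*(s)\log\pi(s)$ and $H_x=-\EQ\log\pi(\tau_x)$. Then
\begin{equation}\label{eq:H}
|H_x-H_y|\le C\,d(x,y)\ \text{ for all }x,y,\qquad |H_x-H|\le C\delta\ \text{ for terminals }x .
\end{equation}
The second bound follows from (S4) and Lemma~\ref{lem:good} when $\zeta=\delta$. When $\pi$ is uniform, $H_x=H$ exactly.

The \emph{value} of an edge $e=xy$ of $T$ is
\[
\iota(e)=\EQ\log\frac{P_{t_e}(\tau_x,\tau_y)}{\pi(\tau_y)}=H_y-\psi_{xy}(t_e)=H_x-\psi_{yx}(t_e).
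\]

\begin{lemma}[Exchange]\label{lem:exchange}
There is a constant $C_3$ with the following property. If an edge $e$ of $\cT$ separates two terminals $x,y$ that are within distance $4r^2$ in $\cT^*$, then
\begin{equation}\label{eq:strong}
\iota(e)\ge H-C_3r^2\delta\log(1/\delta).
\end{equation}
\end{lemma}

\begin{proof}
In $T$, replace $e$ by an edge $xy$ of length $\delta$. The resulting tree has the same leaf distribution as the result of a TBR move. Indeed, in each part one can subdivide an edge at the position of $x$ or $y$, using a piece of length zero if necessary.

Stability and Lemma~\ref{lem:jensen}, with $\Phi$ the identity, give $\iota(e)\ge H_y-\psi_{xy}(\delta)-\eta$. By (S1) and Lemma~\ref{lem:good}, $d(x,y)\le(4C_0r^2+2C_2)\delta$. Now use \eqref{eq:psi1} and \eqref{eq:H}.
\end{proof}

Call an edge of $\cT$ \emph{weak} if it fails \eqref{eq:strong}. Let $L$ be the number of weak edges.

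\begin{lemma}[Few weak edges]\label{lem:weak}
We have $L\le2^{3-r^2}N$.
\end{lemma}

\begin{proof}
Assume $L\ge1$. Deleting the weak edges splits $\cT$ into $L+1$ components. It partitions the terminals into $h\ge2$ nonempty classes. A component without terminals is incident to at least three weak edges, so there are at most $h-2$ such components. Thus $L\le2h$.

By Lemma~\ref{lem:exchange}, different classes are more than $4r^2$ apart in $\cT^*$. For each class, choose a vertex of $\cT^*$ at distance exactly $r^2$ from it, and take the ball of radius $r^2-2$ around that vertex. Each vertex of this ball is at distance between $2$ and $2r^2-2$ from its own class, and more than $2r^2$ from every other class.

Hence the balls are disjoint, and they consist of internal vertices without terminal children. Each has at least $2^{r^2-2}$ vertices. It follows that $h\,2^{r^2-2}\le N-1$.
\end{proof}

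\begin{lemma}[Paths without weak edges]\label{lem:short}
Consider a path in $\cT$ that starts at a terminal, has at most $2\rho$ edges, and has no weak edge. Each of its edges satisfies $d(e)\le4C_3r^2\delta$ and $t_e=O_r(\delta)$. If the path also ends at a terminal, then its endpoints are within distance $\Delta$ in $\cT^*$, for a positive integer $\Delta=O(r^3)$.
\end{lemma}

\begin{proof}
We use induction along the path. Let $e=xy$ be the next edge, with $x$ nearer to the start. By the induction hypothesis and \eqref{eq:H}, $H_x\le H+O_r(\delta)$. Since $e$ is not weak, for small $\delta$,
\[
\psi_{yx}(t_e)=H_x-\iota(e)\le2C_3r^2\delta\log(1/\delta).
\]
The last bound in \eqref{eq:psi1} first gives $d(e)\le\delta^{2/3}$. Then \eqref{eq:psi2} gives $\psi_{yx}(t_e)\ge\frac12d(e)\log(1/\delta)$. So $d(e)\le4C_3r^2\delta$, and $t_e=O_r(\delta)$ by Lemma~\ref{lem:edge}.

If the endpoints $x_0,x_1$ of the path are terminals, Lemma~\ref{lem:good} gives
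\[
\Q(\sigma_{x_0}\ne\sigma_{x_1})\le(8C_3r^2\rho+2C_2)\delta=O(r^3\delta).
\]
For small $\delta$, (S3) bounds their distance in $\cT^*$ by $O(r^3)$.
\end{proof}

\subsection{Densely branching parts of the fitted tree}

Balls in $\cT^*$ grow linearly, apart from an excess controlled by $N$. In contrast, $\cT$ grows exponentially around $D_r$. The next two lemmas make this comparison.

\begin{lemma}[Growth in the true tree]\label{lem:growth}
A union of $h$ sets of terminals, each of diameter at most $\Delta$ in $\cT^*$, has at most $7\Delta(N+h)$ elements.
\end{lemma}

\begin{proof}
Call a vertex of $\cT^*$ \emph{special} if it is $o$, or an internal vertex with zero or two terminal children. The other internal vertices have exactly one terminal child. They form at most $2N-1$ paths, since each maximal such path ends just above a different special internal vertex.

A terminal within distance $\Delta$ of a special vertex is $o$, or belongs to a cherry, or is a child of one of the first or last $\Delta$ vertices of one of these paths. There are at most $1+2N+2\Delta(2N-1)\le7\Delta N$ such terminals. Any other terminal has at most $2\Delta+1$ terminals within distance $\Delta$. So each of the $h$ sets that contains such a terminal has at most $2\Delta+1$ elements.
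\end{proof}

\begin{lemma}[The set $D_r$ is small]\label{lem:deep}
For large $r$, we have $|D_r|\le Cr^32^{-r}N$.
\end{lemma}

\begin{proof}
Assume $D_r\ne\emptyset$. For $0\le j\le r$, let $Y_j$ be the set of vertices of $D_{r-j}$ within distance $6j$ of $D_r$. Then $D_r=Y_0\subseteq Y_1\subseteq\dots\subseteq Y_r$.

Every vertex of $Y_j$ has degree three in the subtree spanned by $Y_{j+1}$. That subtree therefore has more than $|Y_j|$ leaves, and they lie in $Y_{j+1}\setminus Y_j$. Hence $|Y_{j+1}|\ge2|Y_j|$, and the subtree spanned by $Y_r$ has at least $2^{r-1}|D_r|$ leaves.

Each such leaf $x$ is an internal vertex of $\cT$. Choose a branch at $x$ that is disjoint from the subtree spanned by $Y_r$. The chosen branches are pairwise disjoint, and they avoid $D_r$. The branch at $x$ contains a terminal within distance $2r+1$ of $x$. Otherwise, a vertex of this branch at distance $r+1$ from $x$ would be more than $r$ from every terminal, and so would belong to $D_r$.

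We have found at least $2^{r-1}|D_r|$ distinct terminals within distance $8r+1$ of $D_r$. From each of them, walk toward a nearest vertex of $D_r$. Stop upon arrival, or as soon as the next edge is weak. Group the terminals according to where they stop. There are at most $|D_r|+2L$ groups.

Two terminals in the same group are joined by a path with at most $2\rho$ edges, none of them weak. By Lemma~\ref{lem:short}, each group has diameter at most $\Delta$ in $\cT^*$. Lemma~\ref{lem:growth} now gives
\[
2^{r-1}|D_r|\le7\Delta\,(N+|D_r|+2L).
\]
Since $\Delta=O(r^3)$ and $L\le N$, the claim follows for large $r$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cherry}}

\begin{proof}
Exclude every terminal that is within distance $2\rho$ of an endpoint of a weak edge, or within distance $10$ of $D_r$, in $\cT$. A ball of radius $j$ has fewer than $2^{j+2}$ vertices. By Lemmas~\ref{lem:weak} and~\ref{lem:deep}, the number of excluded terminals is at most
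\[
2^{2\rho+3}L+2^{12}|D_r|\le\big(2^{16r+30-r^2}+Cr^32^{-r}\big)N .
\]
This is less than $N$ if $r$ is a large enough constant. The $N$ cherries are disjoint, so one of them has no excluded terminal. It satisfies (i) by construction, and (ii) and (iii) by Lemma~\ref{lem:short}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:screen}}

\begin{proof}
Suppose that alternative (i) fails. By symmetry, assume $\tau_{v_1}\ne s$. Let $K$ be the component of $v_1$ in $\{x\in V(\cT):\tau_x\ne s\}$. Call a vertex of degree three in $K$ a \emph{fork}. Every walk used below stays within distance $6r+10$ of $a$, and hence inside $\mathcal N$.

Inside $\mathcal N$, the only terminals that can belong to $K$ are $a$ and $b$. An internal vertex of $\cT$ cannot have degree at most one in $K$, since this would be a violation on one vertex. Three consecutive internal vertices cannot all have degree two in $K$, since this would be a violation on three vertices. This gives the following property.
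\begin{quote}
$(*)$ A walk that leaves a vertex of $K$ along an edge of $K$, and continues through vertices of degree two in $K$, reaches a fork, $a$ or $b$ in at most three steps.
\end{quote}

We claim that no fork lies within distance $3$ of $v_1$. Suppose that $x_0$ is such a fork. One of its branches contains neither $a$ nor $b$. By $(*)$, following that branch leads to a fork $x_1$ in at most three steps. Let $\mathcal Y$ be the set of forks in the two branches at $x_1$ that do not contain $x_0$. By $(*)$, some vertex of $\mathcal Y$ is within distance $10$ of $a$.

Let $y\in\mathcal Y$ be within distance $6r+4$ of $a$. Then each branch at $y$ contains a vertex of $\mathcal Y$ within distance $6$ of $y$. In the two branches pointing away from $x_1$, this follows directly from $(*)$. In the remaining branch we reach a fork in at most three steps, and this fork is in $\mathcal Y$ or equals $x_1$. In the latter case we continue for at most three more steps into the other branch at $x_1$ that avoids $x_0$.

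By induction on $j\le r$, every vertex of $\mathcal Y$ within distance $10+6(r-j)$ of $a$ belongs to $D_j$. For $j=r$ this contradicts Lemma~\ref{lem:cherry}(i), which proves the claim.

So $v_1$ has degree two in $K$. By $(*)$ and the claim, the two walks from $v_1$ end at $a$ and $b$ without meeting a fork. Hence $K$ is the path from $a$ to $b$. Its $k$ internal vertices all have degree two in $K$, so $k\le2$.
\end{proof}

\section{Proof of the remaining results}\label{sec:rest}

We first restrict the new lengths in a move to a finite set. Given $\eta\in(0,1)$, let $\beta=c\eta$, and let $\mathcal G$ be the set of positive multiples of $\beta$ up to $C\log(2/\eta)$. Then $|\mathcal G|=O(\eta^{-2})$. For suitable $c$ and $C$, every $u\in[0,\infty]$ has a value $g\in\mathcal G$ such that
\begin{equation}\label{eq:round}
P_{g'}\ge e^{-\eta/20}P_u\quad\text{entrywise, for all }g'\in[g,g+\beta].
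\end{equation}
If $u\le\max\mathcal G$, round $u$ up and use \eqref{eq:P}. Otherwise take $g=\max\mathcal G$, and use the exponential convergence of $P_u$ to $P_\infty$.

A \emph{grid move} is a move whose newly assigned lengths lie in $\mathcal G$. A move assigns at most five lengths. By \eqref{eq:round}, any move that gains more than $\eta$ has a grid version that gains more than $3\eta/4$. This remains true if each new length is then increased by at most $\beta$.

\subsection{Hill climbing and posterior sampling}

\begin{proof}[Proof of Corollary~\ref{cor:climb}]
Since $\ell\le0$, there are at most $2|\ell(T_0,t_0)|/\eta$ moves. The final phylogeny is $\eps\delta$-stable, so its topology is $T^*$. If all initial lengths equal $1$, then $\ell(T_0,t_0)\ge-Cn$ by \eqref{eq:P}.

To carry out a step, evaluate all $O(n^3|\mathcal G|^5)$ grid moves. Each evaluation takes $O(nm)$ operations by Felsenstein's pruning algorithm \cite{Fel81}. If some grid move gains more than $\eta/2$, make it. Otherwise the current phylogeny is $\eta$-stable.
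\end{proof}

The passage from a unimodal posterior to rapid mixing in the next proof is a standard argument; see \cite{YWJ16,CZ24}.

\begin{proof}[Proof of Corollary~\ref{cor:mcmc}]
Put $\eta=\eps\delta$. Integrating over lengths in $[1,2]$ shows that $e^{-Cnm}\le W(T)\le1$ for every $T$. Hence, for a large constant $C'$, the length vectors with $\max_et_e\le C'nm$ contribute at least half of $W(T)$.

Fix $T\ne T^*$. No vector of positive lengths on $T$ is $\eta$-stable. So for each such vector there is a grid move that gains more than $\eta/2$, even when its new lengths vary over a cube of side $\beta$. There are $O(n^3\eta^{-10})$ grid moves. Fix one of them, let $T'$ be the resulting topology, and let $\Omega$ be the set of vectors $t$ with $\max_et_e\le C'nm$ for which it has this property.

The lengths that $T'$ inherits are coordinates of $t$, except for at most two that are sums of two coordinates. The sum of two standard exponential variables has density $xe^{-x}$. So, under the prior restricted to $\Omega$, the inherited lengths have density at most $(2C'nm)^2$ times their prior density on $T'$. The cube of new lengths has prior mass at least $(c\eta)^C$. Averaging over this cube gives
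\[
\int_\Omega e^{m\ell(T,t)}\prod_ee^{-t_e}\,dt_e\le(Cnm/\eta)^C\,e^{-m\eta/2}\,W(T').
\]
Sum over the grid moves. By \eqref{eq:m} with $M$ large, some resulting topology $\varphi(T)$ satisfies
\[
W(\varphi(T))\ge e^{m\eta/4}W(T)\ge2n\Gamma\,W(T).
\]
In particular $\varphi(T)\ne T$, so it is a TBR neighbor of $T$.

Iterating $\varphi$ from any topology leads to $T^*$. The topologies whose orbit passes through a given $T$ have total weight at most $W(T)\sum_{j\ge0}(2n)^{-j}\le(1+1/n)W(T)$. Taking $T=T^*$ gives the first claim.

A set $\mathcal S$ of posterior mass at most $1/2$ does not contain $T^*$, so every orbit starting in $\mathcal S$ leaves it. The unnormalized stationary flow out of $\mathcal S$ is therefore at least
\[
\sum_{T\in\mathcal S,\ \varphi(T)\notin\mathcal S}\frac{W(T)}{2\Gamma}\ge\frac1{4\Gamma}\sum_{T\in\mathcal S}W(T).
\]
So the conductance is at least $1/(4\Gamma)$. A lazy reversible chain with conductance $\phi$ and least stationary probability $p_{\min}$ has mixing time $O(\phi^{-2}\log(4/p_{\min}))$ \cite{SJ89}. Here $\log(1/p_{\min})=O(nm+n\log n)=O(nm)$.
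\end{proof}

\subsection{SPR moves}

\begin{proof}[Proof of Theorem~\ref{thm:spr}(i)]
The proof of Theorem~\ref{thm:main}(i) uses a TBR move that is not an SPR move only in Lemma~\ref{lem:exchange}. That lemma serves only to bound $L$. Under the present hypothesis, Lemma~\ref{lem:edge} gives $d(e)\le(C_1B+1)\delta$ for every edge. Choose $r$ so large that this is at most $4C_3r^2\delta$, and declare no edge weak. Then $L=0$ and the conclusions of Lemma~\ref{lem:short} hold. The rest of the proof is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spr}(ii)]
Let $n=2h$, and let $T^*$ be the caterpillar with leaves $1,\dots,n$ in order. Give length $3\delta$ to the edge separating $A=\{1,\dots,h\}$ from $A'=\{h+1,\dots,n\}$. Give length $\delta$ to all other edges. Write $p^*$ for the true leaf distribution.

Take the restrictions of the true phylogeny to $A$ and to $A'$. Join the midpoints of the pendant edges of leaves $1$ and $n$ by an edge $e_0$ of infinite length. This defines $(T,t)$, with $T\ne T^*$ and leaf distribution $p=p^*_A\otimes p^*_{A'}$. Let $p'$ be the leaf distribution after a grid move that is a length move or an SPR move. We show that, uniformly over these moves,
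\begin{equation}\label{eq:nogain}
\E_{p^*}\log(p'/p)\le o(1)\qquad(n\to\infty).
\end{equation}

Suppose first that an infinite edge remains. Then $p'$ is a product over a bipartition $\{Y,Y^c\}$ of the leaves. Writing $\mathrm{MI}$ for mutual information under $p^*$, the left side of \eqref{eq:nogain} is at most $\mathrm{MI}(A;A')-\mathrm{MI}(Y;Y^c)$. By data processing, $\mathrm{MI}(A;A')$ is at most the mutual information across one edge of length $3\delta$. Any other bipartition separates two consecutive leaves of the same half. These are joined by a path of total length at most $3\delta$, so $\mathrm{MI}(Y;Y^c)\ge\mathrm{MI}(A;A')$.

Otherwise, the move changes the length of $e_0$, deletes it, or regrafts onto the edge containing it. In each case one half, say $A'$, remains an unchanged pendant subtree. It is rooted at the midpoint $x$ of the pendant edge of leaf $n$, and it is attached by an edge of length at least $\beta$. Thus
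\[
p'=p'_A\cdot p^*_{A'}\cdot(1+\theta ZZ'),
\]
where $0\le\theta\le e^{-2\beta}$, $Z\in[-1,1]$ is a function of $\sigma_A$, and $Z'=\E[\sigma_x\mid\sigma_{A'}]$.

Let $Z'_j$ be the conditional mean of $\sigma_x$ given the last $j$ leaves. The sequence $(Z'_j)_{j\le h}$ is an initial segment of a bounded martingale whose law does not depend on $h$. Hence $\E|Z'-Z'_j|\to0$ as $j\to\infty$, uniformly in $h\ge j$. For fixed $j$, the joint law of $\sigma_A$ and the last $j$ leaves approaches the product of its marginals in total variation as $h\to\infty$.

The function $z\mapsto\log(1+\theta Zz)$ is uniformly bounded and Lipschitz on $[-1,1]$. So the expectations of $\log(1+\theta ZZ')$ under $p^*$ and under $p$ differ by $o(1)$. The other term of $\log(p'/p)$ depends only on $\sigma_A$, and has the same expectation under both laws. Since $\E_p\log(p'/p)\le0$, this proves \eqref{eq:nogain}.

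Each of these moves alters a bounded number of factors in \eqref{eq:w}, and the edges involved have length at least $\min\{\delta/2,\beta\}$. Hence $|\log(p'/p)|$ is bounded by a constant depending only on $\delta$ and $\eta$. There are $O(n^2|\mathcal G|^3)$ such moves. By Hoeffding's inequality and \eqref{eq:nogain}, for large $M'$ and $n$, with probability at least $1-1/n$ none of them gains more than $\eta/2$ empirically. By \eqref{eq:round}, $(T,t)$ is then $\eta$-SPR-stable.
\end{proof}

\end{document}
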